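\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Levi flats of class $C^{1}$]{Levi flat hypersurfaces of class $C^{1}$ in complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity at which Levi flatness starts to restrict the
topology of a compact hypersurface in a complex surface. We prove that a
compact orientable Levi flat hypersurface of class $C^{1}$ carries a foliation
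without Reeb components. In particular the sphere $S^{3}$ is not a $C^{1}$ Levi
flat hypersurface of any complex surface, and $\C^{2}$ is not a relatively
compact domain with $C^{1}$ boundary in any complex surface. These two
statements were known in class $C^{\infty}$ by the work of Barrett and Inaba. On
the other hand, every closed orientable $3$-manifold is a Lipschitz Levi flat
hypersurface with arbitrarily small Lipschitz constant. The main step, valid in
every dimension, is an asymptotic formula for the holonomy of a compact leaf.
\end{abstract}
\maketitle

\section{Introduction}

A real hypersurface $L$ of class $C^{1}$ in a complex manifold $M$ is called
Levi flat if every point of $L$ belongs to a germ of smooth complex
hypersurface contained in $L$. These germs fit together into the Levi foliation
of $L$. For hypersurfaces of class $C^{2}$ the condition amounts to the
vanishing of the Levi form.

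It is natural to ask which closed $3$-manifolds occur as Levi flat
hypersurfaces of complex surfaces. The surface is not assumed to be compact or
K\"{a}hler, so the Levi foliation may have Reeb components, as it does in the
examples of Nemirovski in Hopf surfaces \cite{Nem}.

For real analytic hypersurfaces, a theorem of Haefliger \cite{Hae} shows that
$\pi_{1}(L)$ is infinite. In 1990 Barrett \cite{Bar} proved that the Reeb
foliation of $S^{3}$ is not the Levi foliation of a $C^{\infty}$ hypersurface,
although it can be realized by a Lipschitz hypersurface with a corner along the
toral leaf. Barrett and Inaba \cite{BI} then obtained topological restrictions
on all compact $C^{\infty}$ Levi flat hypersurfaces in complex surfaces. These
exclude $S^{3}$, and they imply that $\C^{2}$ is not a relatively compact domain
with $C^{\infty}$ boundary in a complex surface. Barrett's method was extended to
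higher dimensions, again in class $C^{\infty}$, by Della Sala \cite{DS} and by
Koike and Ogawa \cite{KO}.

The method needs infinitely many derivatives. A $C^{\infty}$ holonomy germ which
is trivial on one side of a leaf is infinitely tangent to the identity, and
infinite tangency is what makes all the obstruction classes of Ueda \cite{Ued}
vanish. In class $C^{r}$ only finitely many of these classes are seen to vanish.
To our knowledge it has remained open, for every finite $r\geq1$, whether
$S^{3}$ is a $C^{r}$ Levi flat hypersurface of some complex surface.

We show that the answer is negative for $r=1$, and hence for all $r$. The paper
has two parts.

Section 2 deals with a compact leaf $F$ of a $C^{1}$ Levi flat hypersurface of
any dimension. Suppose that the linear holonomy of $F$ is trivial. We prove that
either the holonomy is trivial, or there are an integer $k\geq1$ and a nonzero
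homomorphism $\chi:\pi_{1}(F)\rightarrow\R$ such that the holonomy germs satisfy
\[
h_{\gamma}(t)=t+\chi(\gamma)t^{k+1}+o(t^{k+1})
\]
on both sides of $F$ (Theorem \ref{expansion}). The germs $h_{\gamma}$ are only
known to be $C^{1}$, so this is not a Taylor expansion: $k$ and $\chi$ come from
the first nonzero Ueda class of $F$. For a toral leaf in a surface, with
arbitrary linear holonomy, we then show that a holonomy germ which is trivial
on one side is trivial (Theorem \ref{torus}).

Section 3 contains the global results. A compact connected orientable $C^{1}$
Levi flat hypersurface of a complex surface carries a foliation without Reeb
components. So its fundamental group is infinite, and it is either aspherical
or homeomorphic to $S^{1}\times S^{2}$ (Theorem \ref{main}). It follows that
$\C^{2}$ has no compact $C^{1}$ boundary (Theorem \ref{C2}). In higher
dimensions we exclude a class of foliations which contains Lawson's foliation
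of $S^{5}$ (Theorem \ref{higher}). Finally we show that the class $C^{1}$ is
sharp: every closed orientable $3$-manifold is a Levi flat hypersurface which
is real analytic except for an arbitrarily small corner along one leaf (Theorem
\ref{Lipschitz}).

\section{Holonomy of compact leaves}

\subsection{The Levi foliation of a hypersurface of class $C^{1}$}

The regularity of Levi foliations was studied by Barrett and Forn\ae ss
\cite{BF}. We include a proof of the case that we use.

\begin{lemma}
\label{C1}Let $L$ be a $C^{1}$ Levi flat hypersurface in a complex manifold of
dimension $n\geq2$. Near each point of $L$ there are holomorphic coordinates
$(z,w)\in\C^{n-1}\times\C$ in which $L$ is the disjoint union of graphs
$w=\varphi(z,t)$, $t$ real, where $\varphi$ is of class $C^{1}$, holomorphic in
$z$, and $\partial_{t}\varphi$ is holomorphic in $z$ and has no zero. These
graphs are the plaques of a $C^{1}$ foliation of $L$.
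\end{lemma}

\begin{proof}
We choose coordinates in which $L$ is given by $\im w=\rho(z,\re w)$ for
$|z|<2$, $|\re w|<2$, with $\rho(0)=0$ and $|d\rho|\leq1/10$. The complex
tangent space of $L$ is $\{dw=A\,dz\}$, where $A$ is continuous and
$|A|\leq1/2$. A complex hypersurface in $L$ is thus locally the graph of a
holomorphic function $\varphi$ with $d\varphi=A(z,\varphi)\,dz$. Two such
functions $\varphi,\psi$ on a connected open set satisfy
$|\im(\varphi-\psi)|\leq|\re(\varphi-\psi)|/10$. By the open mapping theorem,
\begin{equation}
\text{either }\varphi=\psi\text{, or }\re(\varphi-\psi)\text{ has no zero.}
\label{alt}
\end{equation}
In particular the germ through a given point is unique.

For $|t|<1$ let $\varphi=\varphi(\cdot,t)$ be the germ with
$\varphi(0)=t+i\rho(0,t)$. Suppose that it is defined, with graph in $L$, on the
ball $|z|<R$, where $R<1$. Then $\varphi$ and $d\varphi$ extend continuously to
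the closed ball. Let $|z_{1}|=R$ and let $\psi$ be the germ through
$(z_{1},\varphi(z_{1}))$. The function $\varphi-\psi$ and its differential
vanish at $z_{1}$. By (\ref{alt}) and the Hopf lemma, $\varphi=\psi$ near
$z_{1}$. So $\varphi$ extends to a larger ball, and it follows that
$\varphi(\cdot,t)$ is defined for $|z|<1$.

For $s\neq t$ put
\[
q_{s,t}(z)=\frac{\varphi(z,s)-\varphi(z,t)}{s-t}.
\]
We have $\re q_{s,t}(0)=1$, so $\re q_{s,t}>0$ by (\ref{alt}). By Harnack's
inequality $\varphi$ is locally Lipschitz in $t$. Now $\tan\arg q_{s,t}(z)$ is a
difference quotient of $\rho(z,\cdot)$ between $\re\varphi(z,s)$ and
$\re\varphi(z,t)$. Since $\rho$ is $C^{1}$, the function $\im\log q_{s,t}$
converges locally uniformly when $(s,t)\rightarrow(t_{0},t_{0})$, and
$\log q_{s,t}(0)$ converges too. Hence the holomorphic function $\log q_{s,t}$
converges locally uniformly. So $\partial_{t}\varphi$ exists, is continuous,
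holomorphic in $z$ and without zeros. The maps
$(z,t)\mapsto(z,\varphi(z,t))$ are therefore $C^{1}$ charts of $L$, and by
(\ref{alt}) they form a foliated atlas.
\end{proof}

By the implicit function theorem, the plaques near a leaf $F$ have the same
description in any holomorphic coordinates $(z,w)$ in which a plaque of $F$ is
$\{w=0\}$, and with any $C^{1}$ transverse parameter $t$.

\begin{notation}
Let $F$ be a compact leaf, $V$ a tubular neighborhood of $F$ in $M$ and
$r:V\rightarrow F$ its smooth projection. The group $\Gamma=\pi_{1}(F)$ acts on
the universal covers $\widetilde{F}\subset\widetilde{V}$. Objects on $V$ and
their lifts are denoted by the same letters. We fix $x_{0}\in\widetilde{F}$ and a
$C^{1}$ parameter $t$ on the arc $L\cap r^{-1}(x_{0})$ which vanishes at
$x_{0}$. The leaf through the point $t$ is the image of a section $\sigma_{t}$
of $r$, defined on any given compact subset of $\widetilde{F}$ when $|t|$ is
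small. The map $(x,t)\mapsto\sigma_{t}(x)$ is of class $C^{1}$, it is smooth in
$x$, and $\sigma_{0}$ is the inclusion. The holonomy germs $h_{\gamma}$,
$\gamma\in\Gamma$, are the germs of $C^{1}$ diffeomorphisms of $(\R,0)$ defined
by
\begin{equation}
\sigma_{t}(\gamma x)=\gamma\,\sigma_{h_{\gamma}(t)}(x). \label{hol}
\end{equation}
They satisfy $h_{\gamma\gamma^{\prime}}=h_{\gamma^{\prime}}\circ h_{\gamma}$.
\end{notation}

By Lemma \ref{C1}, the class $\nu$ of $\partial_{t}\sigma_{t}|_{t=0}$ is a
holomorphic section without zeros of the normal bundle of $\widetilde{F}$. By
(\ref{hol}), $\nu(\gamma x)=h_{\gamma}^{\prime}(0)\,\gamma_{\ast}\nu(x)$.

\subsection{Defining functions of a compact leaf}

Suppose that the linear holonomy of $F$ is trivial, i.e.
$h_{\gamma}^{\prime}(0)=1$ for every $\gamma$. Then $\nu$ trivializes the normal
bundle $N_{F}$ of $F$. We recall the construction of Ueda \cite{Ued}.

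\begin{definition}
A system of type $k\geq1$ is a finite family of open sets $V_{i}\subset V$
covering $F$, with holomorphic defining functions $w_{i}$ of $F$ on $V_{i}$,
such that $dw_{i}(\nu)=1$ and
\[
w_{j}-w_{i}=w_{i}^{k+1}f_{ij},\qquad f_{ij}\in\mathcal{O}(V_{i}\cap V_{j}).
\]
Its Ueda class is the class of the cocycle $(f_{ij}|_{F})$ in
$H^{1}(F,\mathcal{O}_{F})$.
\end{definition}

For curves in surfaces the next statement is contained in
\cite[Theorem 3]{Ued}; see also \cite{KO}.

\begin{lemma}
\label{Ueda}One of the following holds:

i) There is a system of some type $k\geq1$ whose Ueda class is not zero.

ii) There is a holomorphic defining function $w$ of $F$ on a neighborhood of
$F$, with $dw(\nu)=1$.
\end{lemma}

\begin{proof}
Local defining functions with $dw_{i}(\nu)=1$ form a system of type $1$. If a
system of type $k$ has $f_{ij}=b_{i}-b_{j}$ on $F$ with $b_{i}$ holomorphic, we
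shrink the $V_{i}$ and extend the $b_{i}$. The functions
$w_{i}+b_{i}w_{i}^{k+1}$ then form a system of type $k+1$. So if i) fails there
are systems of every type.

Let $\mathcal{D}$ be the germ at $F$ of the Douady space of $M$ \cite{Dou}. Its
Zariski tangent space is $H^{0}(F,N_{F})=\C\nu$, so $\mathcal{D}$ is a subgerm
of $(\C,0)$. For a system of type $k$, the equations $w_{i}=s$ define a flat
deformation of $F$ in $M$ over $\operatorname{Spec}\C[s]/(s^{k+1})$ with tangent
vector $\nu$. As $k$ is arbitrary, $\mathcal{D}=(\C,0)$. Since $\nu$ has no
zero, the universal family maps biholomorphically, near $F$, onto a
neighborhood of $F$. Its projection to $\mathcal{D}$ gives $w$.
\end{proof}

In case i) we put $w=\sum\rho_{j}w_{j}$, where $(\rho_{j})$ is a smooth partition
of unity near $F$ subordinate to $(V_{j})$. Then
\begin{equation}
w=w_{i}+w_{i}^{k+1}a_{i}\ \text{ on }V_{i},\qquad a_{i}-a_{j}=f_{ij}\ \text{ on
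}F\cap V_{i}\cap V_{j}, \label{ai}
\end{equation}
with the smooth functions $a_{i}=\sum_{j}\rho_{j}f_{ij}$. In case ii) we put
$w_{i}=w$ and $a_{i}=0$.

\subsection{An asymptotic formula for the holonomy}

We rescale the displacement of the leaves near $F$, as in Thurston's proof of
his stability theorem \cite{Thu}. When the Ueda class does not contribute, the
imaginary part of the limit is pluriharmonic on $F$, hence constant. The
maximum principle is applied in the same way to infinitesimal Levi flat
deformations in \cite{dBI}.

\begin{theorem}
\label{expansion}Let $L$ be a $C^{1}$ Levi flat hypersurface in a complex
manifold and $F$ a compact leaf with trivial linear holonomy. In case ii) of
Lemma \ref{Ueda} the holonomy of $F$ is trivial. In case i) there is a nonzero
homomorphism $\chi:\Gamma\rightarrow\R$ such that for every $\gamma\in\Gamma$
\begin{equation}
h_{\gamma}(t)=t+\chi(\gamma)t^{k+1}+o(t^{k+1})\qquad\text{as }t\rightarrow0.
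\label{exp}
\end{equation}
\end{theorem}

\begin{proof}
Let $c\in\R$. We call $c$-potential a function $v:\widetilde{F}\rightarrow\C$
such that $v(x_{0})=0$, the functions $v-ca_{i}$ are holomorphic, and
$v\circ\gamma-v$ is a real constant for every $\gamma\in\Gamma$.

\smallskip Step 1. For each $c$ there is at most one $c$-potential.

The difference of two $c$-potentials is a $0$-potential $v$. Then $\im v$
descends to a pluriharmonic function on the compact connected manifold $F$, so
it is constant. Hence $v$ is constant, and $v=0$.

\smallskip Step 2. Rescaling.

Put $u_{t}=w\circ\sigma_{t}$. The function $(x,t)\mapsto u_{t}(x)$ is $C^{1}$ and
$\partial_{t}u_{t}|_{t=0}=dw(\nu)=1$. So $u_{s}-u_{t}=(s-t)(1+o(1))$ as
$s,t\rightarrow0$, uniformly on compact subsets of $\widetilde{F}$. In the same
way $w_{i}\circ\sigma_{t}=t(1+o(1))$. By (\ref{hol}),
$u_{t}(\gamma x)=u_{h_{\gamma}(t)}(x)$, and therefore
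\begin{equation}
u_{t}(\gamma x)-u_{t}(x)=(h_{\gamma}(t)-t)(1+o(1)) \label{period}
\end{equation}
for each $\gamma$, locally uniformly in $x$.

Let $S$ be a finite symmetric set of generators of $\Gamma$. Let
$D\subset\widetilde{F}$ be a compact set which contains $x_{0}$ and $Sx_{0}$ and
such that the translates of its interior cover $\widetilde{F}$. Define
\[
\mu(t)=\max\Big(\sup_{D}|u_{t}-u_{t}(x_{0})|,\ |t|^{k+1}\Big)
\]
in case i), and $\mu(t)=\sup_{D}|u_{t}-u_{t}(x_{0})|$ in case ii). By
(\ref{period}), $|h_{\gamma}(t)-t|\leq2\mu(t)$ for $\gamma\in S$ and $t$ small.
The holonomy germs are Lipschitz and
\[
|h_{\gamma\gamma^{\prime}}(t)-t|\leq|h_{\gamma^{\prime}}(h_{\gamma}(t))
-h_{\gamma^{\prime}}(t)|+|h_{\gamma^{\prime}}(t)-t|,
\]
so $h_{\gamma}(t)-t=O(\mu(t))$ for every $\gamma\in\Gamma$. Using
(\ref{period}) again, we see that the functions
\[
v_{t}=\frac{u_{t}-u_{t}(x_{0})}{\mu(t)},
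\]
defined when $\mu(t)>0$, are bounded on each compact subset of $\widetilde{F}$
as $t\rightarrow0$.

\smallskip Step 3. Every sequence $t\rightarrow0$ with $\mu(t)>0$ has a
subsequence along which $v_{t}$ converges to a $c$-potential $v$ with $c\neq0$.
In case i) we have $c=\lim t^{k+1}/\mu(t)$. In case ii) there is no such
sequence.

In case i) we first extract a subsequence along which $t^{k+1}/\mu(t)$ has a
limit $c\in\lbrack-1,1]$. In case ii) we put $c=0$. By (\ref{ai}) we have
locally
\[
v_{t}=\frac{w_{i}\circ\sigma_{t}-u_{t}(x_{0})}{\mu(t)}
+\frac{(w-w_{i})\circ\sigma_{t}}{\mu(t)},
\]
and the second term tends to $ca_{i}$. So the first term is bounded. In local
coordinates $(z,w_{i})$ it is a holomorphic function of $z\circ\sigma_{t}$, and
$z\circ\sigma_{t}$ tends to $z$ in the $C^{1}$ topology. By Montel's theorem a
subsequence of $v_{t}$ converges locally uniformly to a function $v$ such that
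the $v-ca_{i}$ are holomorphic. By (\ref{period}),
\begin{equation}
v(\gamma x)-v(x)=\lim\frac{h_{\gamma}(t)-t}{\mu(t)}, \label{limit}
\end{equation}
which is real and independent of $x$. Thus $v$ is a $c$-potential. The
definition of $\mu$ gives $\max(\sup_{D}|v|,|c|)=1$. If $c=0$, then $v=0$ by
Step 1, which is impossible.

\smallskip Step 4. Conclusion.

In case ii), $\mu(t)=0$ for small $t$, so the holonomy is trivial.

In case i), $v^{\ast}=v/c$ is a $1$-potential. By Step 1 it does not depend on
the sequence. Put $\chi(\gamma)=v^{\ast}\circ\gamma-v^{\ast}$. This is a
homomorphism from $\Gamma$ to $\R$. By (\ref{limit}), every sequence of nonzero
$t$ tending to $0$, of whatever signs, has a subsequence along which
$(h_{\gamma}(t)-t)/t^{k+1}$ tends to $\chi(\gamma)$. This proves (\ref{exp}).

If $\chi=0$, then $v^{\ast}$ descends to $F$. The functions
$b_{i}=a_{i}-v^{\ast}$ are holomorphic on $F\cap V_{i}$ and
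$b_{i}-b_{j}=f_{ij}$ by (\ref{ai}). So the Ueda class is zero, contrary to i).
\end{proof}

\begin{remark}
The theorem shows in particular that a nontrivial holonomy group of a compact
leaf cannot consist of germs infinitely tangent to the identity. This is the
type of obstruction used in class $C^{\infty}$ in \cite{Bar} and \cite{DS}.
\end{remark}

\begin{notation}
Let $F$ be a compact leaf with nontrivial holonomy of a co-oriented Levi
foliation. If the linear holonomy is nontrivial we put
$\chi_{F}(\gamma)=\log h_{\gamma}^{\prime}(0)$ and $k=0$. Otherwise $\chi_{F}$
and $k$ are given by Theorem \ref{expansion}. In both cases
$\chi_{F}:\Gamma\rightarrow\R$ is a nonzero homomorphism, and
\begin{equation}
\chi_{F}(\gamma)\neq0\ \Longrightarrow\ \operatorname{sign}(h_{\gamma}(t)-t)
=\operatorname{sign}\big(\chi_{F}(\gamma)t^{k+1}\big)\ \text{ for small }t\neq0.
\label{sign}
\end{equation}
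\end{notation}

The leaves are oriented by their complex structure. So the Levi foliation is
co-orientable if and only if $L$ is orientable.

\begin{corollary}
\label{finite}Let $L$ be a compact connected orientable $C^{1}$ Levi flat
hypersurface in a complex manifold. Either the leaves are the fibers of a
fibration over $S^{1}$, or there are finitely many compact leaves and all of
them have nontrivial holonomy.
\end{corollary}

\begin{proof}
The union $K$ of the compact leaves is closed, by a theorem of Haefliger
\cite{Hae}, \cite[Theorem 6.1.1]{CC}. Let $F$ be a compact leaf with nontrivial
holonomy. By (\ref{sign}), every other leaf passing close to $F$ accumulates on
$F$, so $F$ is open in $K$. Hence the union $K_{0}$ of the compact leaves with
trivial holonomy is closed. It is also open in $L$, by Reeb's local stability
theorem. If $K_{0}=L$ the foliation is a fibration over $S^{1}$. If $K_{0}$ is
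empty, the compact set $K$ is a disjoint union of relatively open leaves, so
these are finite in number.
\end{proof}

\subsection{A uniqueness theorem for toral leaves}

Formula (\ref{sign}) says nothing about the kernel of $\chi_{F}$. For commuting
germs of class $C^{2}$ one would use Kopell's lemma, but that lemma fails in
class $C^{1}$. We replace it by an argument of Lindel\"{o}f type on a
cylindrical end of a leaf.

\begin{lemma}
\label{Lindelof}Let $\Lambda=U+iW$ be a $C^{1}$ function of $\xi=x+iy$ on the
half-plane $\Pi=\{y\geq0\}$. Suppose that $W$ is bounded and that
\[
\int_{\Pi\cap\{|x|\leq R\}}\Big|\frac{\partial\Lambda}{\partial\overline{\xi}}
\Big|\,dx\,dy=O(R)\qquad\text{as }R\rightarrow\infty.
\]
Then $U$ cannot tend to $-\infty$ at one end of the real axis and stay bounded
at the other end.
\end{lemma}

\begin{proof}
Let $\psi_{1}$ be a smooth nonincreasing function of $|\xi|$, equal to $1$ for
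$|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put $\psi(\xi)=\psi_{1}(\xi/R)$. By
Stokes' formula,
\[
I(R):=\int_{\R}U\psi_{x}\,dx=\int_{\Pi}(U_{x}\psi_{y}-U_{y}\psi_{x})\,dx\,dy.
\]
We have $2\partial\Lambda/\partial\overline{\xi}=(U_{x}-W_{y})+i(U_{y}+W_{x})$
and $|\nabla\psi|=O(1/R)$. Moreover $\psi_{y}=0$ on the real axis. Hence
\[
I(R)=\int_{\Pi}\nabla W\cdot\nabla\psi\,dx\,dy+O(1)
=-\int_{\Pi}W\Delta\psi\,dx\,dy+O(1)=O(1),
\]
because the $L^{1}$ norm of $\Delta\psi$ does not depend on $R$. On the real
axis, $\psi_{x}\,dx$ is a probability measure on $[-2R,-R]$ minus a probability
measure on $[R,2R]$. So the behavior of $U$ described in the statement would
give $|I(R)|\rightarrow\infty$.
\end{proof}

\begin{theorem}
\label{torus}Let $L$ be an orientable $C^{1}$ Levi flat hypersurface in a complex
surface and $F$ a compact leaf of genus $1$ with nontrivial holonomy. For
$\gamma\in\pi_{1}(F)$ the following are equivalent:

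i) $h_{\gamma}$ is the identity;

ii) $h_{\gamma}$ is the identity on one side of $0$;

iii) $\chi_{F}(\gamma)=0$.
\end{theorem}

\begin{proof}
Clearly i) implies ii), and ii) implies iii) by (\ref{sign}). To prove that iii)
implies i) we may suppose that $\gamma=m$ is primitive. We identify
$\widetilde{F}$ with $\C$ and $\Gamma$ with a lattice $\Z m+\Z l$. Then
$\chi_{F}(l)\neq0$. We work on the side $t>0$; the other side is treated by
reversing the parameter. We choose the sign of $l$ so that $\chi_{F}(l)<0$, and
we put $f=h_{m}$, $g=h_{l}$. On a small interval $(0,\varepsilon]$ these maps
commute and $g(t)<t$.

\smallskip Step 1. The fixed points of $f$ in $(0,\varepsilon]$ accumulate at
$0$.

Otherwise, after decreasing $\varepsilon$ and changing the sign of $m$ if
necessary, $f(t)<t$ on $(0,\varepsilon]$. Then
$f^{j}(\varepsilon)<g(\varepsilon)$ for some $j\geq1$. Applying $g^{q}$ gives
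$f^{j}(t_{q})<g(t_{q})$ at the points $t_{q}=g^{q}(\varepsilon)$, which tend to
$0$. But $\chi_{F}(jm-l)>0$, so $f^{j}>g$ near $0$ by (\ref{sign}). This is a
contradiction.

\smallskip Step 2. An almost holomorphic function attached to three leaves.

Let $P=\{xm+yl:0\leq x,y\leq1\}$. We cover $F$ by finitely many small charts
$(z,w)$ in which $F=\{w=0\}$, and we lift them to charts
$(z^{\alpha},w^{\alpha})$ of $\widetilde{V}$. Let $(\rho_{\alpha})$ be the lift
to $\C$ of a smooth partition of unity on $F$ subordinate to this cover. For the
finitely many charts which meet $P$ and for small $t$, the image of $\sigma_{t}$
has the defining function
\[
G^{\alpha}(p,t)=w^{\alpha}(p)-\varphi^{\alpha}(z^{\alpha}(p),t).
\]
It is $C^{1}$ in $(p,t)$ and holomorphic in $p$. For
$0\leq a<s\leq b\leq\varepsilon$, Lemma \ref{C1} gives
\[
\frac{G^{\alpha}(\sigma_{a}(x),s)}{G^{\alpha}(\sigma_{a}(x),b)}
=\frac{\varphi^{\alpha}(z,s)-\varphi^{\alpha}(z,a)}
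{\varphi^{\alpha}(z,b)-\varphi^{\alpha}(z,a)}=\frac{s-a}{b-a}\,(1+o(1)),
\qquad z=z^{\alpha}(\sigma_{a}(x)),
\]
uniformly on the support of $\rho_{\alpha}$ as $\varepsilon\rightarrow0$. Let
$\Lambda_{\alpha}$ be the principal logarithm of this quotient and put
$\Lambda_{a,s,b}=\sum\rho_{\alpha}\Lambda_{\alpha}$. Each $\Lambda_{\alpha}$ is
holomorphic for the complex structure $J_{a}$ pulled back by $\sigma_{a}$. We
claim that for small $\varepsilon$ we have on $P$
\begin{equation}
\Big|\Lambda_{a,s,b}-\log\frac{s-a}{b-a}\Big|\leq1,\qquad
|\overline{\partial}_{J_{a}}\Lambda_{a,s,b}|\leq C(b-a), \label{est}
\end{equation}
with $C$ independent of $a,s,b$. Norms are taken in the Euclidean metric of
$\C$.

The first inequality is clear. For the second, consider
$Q=G^{\alpha}/G^{\beta}$ near a point of $\widetilde{F}$ common to two charts.
It extends to a function without zeros which is holomorphic in $p$. Cauchy's
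formula in the variable $w^{\beta}$, on a small circle where $G^{\beta}\neq0$,
shows that $Q$ is $C^{1}$ in $(p,t)$. Hence
\[
\Lambda_{\alpha}-\Lambda_{\beta}
=\log\frac{Q(\sigma_{a}(x),s)}{Q(\sigma_{a}(x),b)}=O(b-a).
\]
In the chart $\beta$ we have $\overline{\partial}_{J_{a}}\Lambda_{a,s,b}
=\sum_{\alpha}(\Lambda_{\alpha}-\Lambda_{\beta})\,
\overline{\partial}_{J_{a}}\rho_{\alpha}$, and (\ref{est}) follows.

\smallskip Step 3. Extension to a half-plane.

Suppose that the germ of $f$ is not the identity for $t>0$. By Step 1 there is an
interval $[a,b]\subset(0,\varepsilon]$, $a<b$, such that $f$ fixes $a$ and $b$
and no point between them. The intervals $g^{q}([a,b])$, $q\geq0$, have the same
property and they are distinct. So their interiors are disjoint, and their
lengths $\ell_{q}$ satisfy
\begin{equation}
\sum_{q\geq0}\ell_{q}\leq\varepsilon. \label{sum}
\end{equation}
Fix $s\in(a,b)$. After changing the sign of $m$ if necessary, $f^{j}(s)$ tends
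to $a$ as $j\rightarrow+\infty$ and to $b$ as $j\rightarrow-\infty$.

Let $H$ be the half-plane which is the union of the tiles $P_{j,q}=P+jm+ql$,
$j\in\Z$, $q\geq0$. For $t\in\lbrack a,b]$ all the points $g^{q}f^{j}(t)$ lie in
$(0,\varepsilon]$. By (\ref{hol}), $\sigma_{t}$ extends to $H$, and on $P_{j,q}$
it is the translate of $\sigma_{g^{q}f^{j}(t)}|_{P}$. The functions
$G^{\alpha}(\cdot,t)$ depend only on the chart and on the plaque. So the formula
of Step 2 defines a smooth function $\Lambda$ on $H$ whose restriction to
$P_{j,q}$ is the translate of $\Lambda_{g^{q}(a),g^{q}f^{j}(s),g^{q}(b)}$. By
(\ref{est}), on $P_{j,q}$ we have
\begin{equation}
\Big|\Lambda-\log\frac{g^{q}f^{j}(s)-g^{q}(a)}{\ell_{q}}\Big|\leq1,\qquad
|\overline{\partial}_{J_{a}}\Lambda|\leq C\ell_{q}. \label{est2}
\end{equation}
In particular $|\im\Lambda|\leq1$ on $H$.

\smallskip Step 4. Uniformization.

Since $f(a)=a$, the structure $J_{a}$ on $H$ is invariant under $m$. Its local
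coordinates $z^{\alpha}\circ\sigma_{a}$ are uniformly bi-Lipschitz. So the
quotient of the interior of $H$ by $\Z m$, with the structure $J_{a}$, is
quasiconformally equivalent to a punctured disc. Hence it is biholomorphic to a
punctured disc, the puncture being the end $q\rightarrow\infty$. We obtain a
$J_{a}$-biholomorphism $\xi$ from the interior of $H$ onto the upper half-plane
with $\xi(x+m)=\xi(x)\pm1$.

Choose $y_{0}$ so large that $\Pi=\{\im\xi\geq y_{0}\}$ is covered by the tiles
with $q\geq1$. Each point of $\Pi$ is the center of a coordinate disc of fixed
radius which lies in $H$ and is disjoint from its translate by $m$. The image of
this disc under $\xi$ contains no disc of radius greater than $1/2$. By Koebe's
theorem, $|d\xi|$ is bounded on $\Pi$.

Let $dA$ be the Euclidean area on $H$ and $dA_{\xi}$ the area in the coordinate
$\xi$. On $\Pi\cap P_{j,q}$ we get from (\ref{est2})
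\[
\Big|\frac{\partial\Lambda}{\partial\overline{\xi}}\Big|\,dA_{\xi}
\leq C^{\prime}|\overline{\partial}_{J_{a}}\Lambda|\,|d\xi|\,dA
\leq C^{\prime\prime}\ell_{q}\,dA.
\]
The measure on the right is invariant under $m$, and by (\ref{sum}) it has
finite mass on $H/\Z m$. So its mass on $\Pi\cap\{|\re\xi|\leq R\}$ is $O(R)$.

The boundary line of $\Pi$ is compact modulo $m$, so the index $q$ is bounded
along it. By (\ref{est2}), $\re\Lambda$ tends to $-\infty$ at the end
$j\rightarrow+\infty$ of this line and stays bounded at the other end. This
contradicts Lemma \ref{Lindelof}, applied in the variable $\xi-iy_{0}$.
\end{proof}

\section{Topology of compact Levi flat hypersurfaces}

\subsection{Elimination of Reeb components}

We use Novikov's theorem \cite{Nov}, which is valid for $C^{1}$ and even for
topological foliations \cite{Sol}, in the following form. If a closed connected
oriented $3$-manifold carries a co-oriented foliation by surfaces without Reeb
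components, then its fundamental group is infinite, and either its second
homotopy group is zero or it is homeomorphic to $S^{1}\times S^{2}$.

The passage from the holonomy of toral leaves to the topology of $L$ through
Novikov's theorem is the strategy of Barrett and Inaba \cite{BI}.

\begin{theorem}
\label{main}Let $L$ be a compact connected orientable $C^{1}$ Levi flat
hypersurface in a complex surface. Then $L$ is homeomorphic to a manifold with a
co-oriented $C^{1}$ foliation by surfaces without Reeb components. In particular
$\pi_{1}(L)$ is infinite, and $L$ is aspherical or homeomorphic to
$S^{1}\times S^{2}$.
\end{theorem}

\begin{proof}
A fibration has no Reeb component. So by Corollary \ref{finite} we may suppose
that the Levi foliation has finitely many compact leaves.

We call modification of $L$ a closed $C^{1}$ manifold $L^{\prime}$ homeomorphic
to $L$, with a co-oriented $C^{1}$ foliation and finitely many disjoint closed
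solid tori $T_{1},\dots,T_{d}$, such that:

a) each $T_{i}\cong\overline{D^{2}}\times S^{1}$ is foliated by its meridian
discs;

b) the complement of the $T_{i}$ is identified, as a foliated manifold, with an
open subset $O$ of $L$.

The hypersurface $L$ is a modification with $d=0$. Suppose that a modification
$L^{\prime}$ has a Reeb component $R$, with boundary $F$. The co-orientation
points always into $R$ or always out of $R$ along $F$, so $F$ meets no closed
transversal. Every point of $T_{i}$ lies on a closed transversal. Hence
$F\subset O$, and $F$ is a toral leaf of the Levi foliation, with the same
holonomy in $L$ as in $L^{\prime}$. Each $T_{i}$ is contained in the interior of
$R$ or is disjoint from $R$.

Let $m\in\pi_{1}(F)$ be the meridian of $R$ and $(m,l)$ a basis of $\pi_{1}(F)$.
On the side of $R$, the germ $h_{m}$ is trivial and $h_{l}$ is not. By Theorem
\ref{torus}, $h_{m}$ is trivial on both sides and $\chi_{F}(l)\neq0$. Let $t>0$
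be the exterior side. By (\ref{sign}) we may choose the sign of $l$ so that
$g=h_{l}$ satisfies $g(t)<t$ for small $t>0$.

An exterior collar of $F$ is described by the points $\sigma_{t}(xm+yl)$, with
the identifications
\[
(x+1,y,t)\sim(x,y,t),\qquad(x,y+1,t)\sim(x,y,g(t)).
\]
Choose a $C^{1}$ function $\tau$ near $[0,1]$, with small positive values, such
that $\tau^{\prime}>0$ and $g(\tau(y+1))=\tau(y)$ for $y$ near $0$. The equation
$t=\tau(y)$ defines a torus $T$ which is a graph over $F$. The union $R^{+}$ of
$R$ and of the region between $F$ and $T$ is a solid torus. We take $\tau$ so
small that this region, together with $T$, lies in $O$.

Put $\theta=\tau^{-1}(t)$. Then $(x,\theta,\theta-y)$ are $C^{1}$ coordinates
near $T$ with values in $(\R/\Z)^{2}\times(-\delta,\delta)$, and the leaves are
given by $\theta=\mathrm{const}$. They cut $T$ along circles which are meridians
of $R^{+}$. We remove $R^{+}$ and glue in $\overline{D^{2}}\times S^{1}$,
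foliated by discs, using $x$ as the angular coordinate of the disc and $\theta$
as the coordinate of $S^{1}$. The meridians correspond, so the new manifold is
homeomorphic to $L^{\prime}$. With the new solid torus and those $T_{i}$ which
are disjoint from $R$, it is a modification of $L$. Its open set is
$O\setminus R^{+}$, which no longer contains $F$.

Each such operation decreases the number of compact leaves of $L$ contained in
$O$. So after finitely many operations we obtain a modification without Reeb
components. The last assertion follows from Novikov's theorem, since a closed
$3$-manifold with infinite $\pi_{1}$ and $\pi_{2}=0$ is aspherical.
\end{proof}

\begin{corollary}
\label{sphere}No closed connected $3$-manifold with finite fundamental group is a
$C^{1}$ Levi flat hypersurface of a complex surface. In particular this holds for
$S^{3}$.
\end{corollary}

\begin{proof}
The orientable case is Theorem \ref{main}. If $L$ is not orientable, its
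orientation cover is a $C^{1}$ Levi flat hypersurface in a double cover of a
tubular neighborhood of $L$.
\end{proof}

\begin{remark}
Theorem \ref{main} also excludes all nontrivial connected sums of orientable
$3$-manifolds, and the infinitely many hyperbolic $3$-manifolds without Reebless
foliations found by Roberts, Shareshian and Stein \cite{RSS}.
\end{remark}

\subsection{Non existence of compact $C^{1}$ boundaries for $\C^{2}$}

We need two known facts.

a) If an open set $X\subset\C^{2}$ is not pseudoconvex, there are
$p\in\partial X$ and a real quadratic polynomial $q$ with $q(p)=0$,
$dq(p)\neq0$, such that $\{q<0\}\subset X$ near $p$ and the Levi form of $q$ is
negative on the complex tangent line of $\{q=0\}$ at $p$
\cite[Theorem 4.1.25]{Hor}.

b) If both sides of a continuous graph $\im w=\rho(z,\re w)$ over a ball of
$\C\times\R$ are pseudoconvex, the graph is a union of smooth complex curves
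(Shcherbina \cite{Shc}).

\begin{theorem}
\label{C2}No relatively compact domain with $C^{1}$ boundary in a complex surface
is biholomorphic to $\C^{2}$.
\end{theorem}

\begin{proof}
Let $\Omega$ be such a domain and $L=\partial\Omega$. A collar of $L$ is a
neighborhood of infinity in $\Omega$, and $\C^{2}$ is connected and simply
connected at infinity. So $L$ is connected and simply connected. By Corollary
\ref{sphere} it suffices to show that $L$ is Levi flat.

Let $B$ be a small coordinate ball centered on $L$. Since $\Omega$ is Stein,
$B\cap\Omega$ is pseudoconvex. Suppose that $X=B\setminus\overline{\Omega}$ is
not, and take $p$ and $q$ as in a). There is a nonconstant holomorphic disc
centered at $p$ on which $q<0$ except at the center. By the maximum principle
$p\notin\partial B$, so $p\in L$. Near $p$ the domain $\Omega$ lies in
$\{q\geq0\}$, which is strictly pseudoconvex at $p$. Hence there is a holomorphic
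polynomial $P$ with $P(p)=0$ and $\re P(\zeta)\leq-|\zeta-p|^{2}$ for
$\zeta\in\Omega$ near $p$. For small $\varepsilon>0$ the function
$\max(\re P,-\varepsilon)$, extended by $-\varepsilon$ away from $p$, is a
nonconstant bounded plurisubharmonic function on $\Omega\cong\C^{2}$. This is
impossible. So both sides of $L$ are locally pseudoconvex, and $L$ is Levi flat
by b).
\end{proof}

\subsection{An obstruction in higher dimensions}

\begin{theorem}
\label{higher}Let $L$ be a compact connected orientable $C^{1}$ Levi flat
hypersurface in a complex manifold of any dimension. Suppose that on each
component $U$ of the complement of the compact leaves, the leaves are the fibers
of a continuous fibration $\theta_{U}:U\rightarrow S^{1}$. Then
$H^{1}(L,\R)\neq0$.
\end{theorem}

\begin{proof}
The hypothesis implies that there is a compact leaf. By Corollary \ref{finite}
we may suppose that there are finitely many, all with nontrivial holonomy. We
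may also suppose that each of them separates $L$, since otherwise
$H^{1}(L,\R)\neq0$. Then the components $U$ and the compact leaves are the
vertices and the edges of a tree. Let
$d_{U}\in H^{1}(U,\R)=H^{1}(\overline{U},\R)$ be the class of $\theta_{U}$.

Let $F\subset\partial U$ be a leaf and $\gamma\in\pi_{1}(F)$. Then $\gamma$ is
freely homotopic to a loop in $U$ made of a path in a leaf from $t$ to
$h_{\gamma}(t)$ and of a transverse segment back to $t$. The map $\theta_{U}$ is
constant on the path and strictly monotone along the transversal. So
$d_{U}(\gamma)$ has the sign of $\epsilon(h_{\gamma}(t)-t)$, where
$\epsilon=\pm1$ does not depend on $\gamma$. By (\ref{sign}), $d_{U}$ has a
constant nonzero sign on the integral classes where $\chi_{F}>0$. Hence
$d_{U}|_{F}$ is a nonzero multiple of $\chi_{F}$.

Going along the tree, we multiply the $d_{U}$ by nonzero constants so that they
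agree on every compact leaf. By the Mayer--Vietoris sequence they come from a
nonzero class in $H^{1}(L,\R)$.
\end{proof}

For example, no foliation homeomorphic to Lawson's foliation of $S^{5}$
\cite{Law} is the Levi foliation of a $C^{1}$ hypersurface.

\subsection{Existence of Lipschitz Levi flat hypersurfaces}

The next theorem extends Barrett's Lipschitz realization of the Reeb foliation
\cite{Bar}. The local model is a branched cover of a neighborhood of the curve
at infinity in Serre's compactification of $\C^{\ast}\times\C^{\ast}$.

\begin{theorem}
\label{Lipschitz}Let $N$ be a closed connected orientable $3$-manifold and
$\varepsilon>0$. There are a complex surface $M$ and a subset $L\subset M$
homeomorphic to $N$ and foliated by complex curves, such that:

i) $L$ is a real analytic hypersurface outside one toral leaf $F$;

ii) near each point of $F$ there are holomorphic coordinates in which $L$ is a
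graph $\im w=\rho(z,\re w)$, where $\rho$ has Lipschitz constant less than
$\varepsilon$.
\end{theorem}

\begin{proof}
Step 1. The corner.

Let $k$ be a positive even integer with $\tan(\pi/2k)<\varepsilon$ and let $R$
be large. Consider the set of $(z,w)\in\C/\Z\times\C$ such that $|\im z|<1$ and
either $w=0$ or $|w^{-k}-\im z|>R$. We identify
\[
(z,w)\sim\big(z+i,\ w(1+w^{k})^{-1/k}\big),\qquad-1<\im z<0,
\]
using the principal root. This adds $1$ to $w^{-k}$. The result is a complex
surface $M_{0}$ fibered in discs over the elliptic curve
$F=\{w=0\}=\C/(\Z+i\Z)$. Put
\[
\zeta_{1}=w^{-k},\qquad\zeta_{2}=z-iw^{-k},\qquad X_{j}=e^{-2\pi i\zeta_{j}}.
\]
The generator $1$ of the lattice adds $(0,1)$ to $(\zeta_{1},\zeta_{2})$, and the
generator $i$ adds $(1,0)$. Also
$|w^{-k}-\im z|^{2}=(\im\zeta_{1})^{2}+(\im\zeta_{2})^{2}$. So $(X_{1},X_{2})$ is
a $k$-sheeted covering from $M_{0}\setminus F$ onto
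\[
E=\{(X_{1},X_{2})\in\C^{\ast}\times\C^{\ast}:
\log^{2}|X_{1}|+\log^{2}|X_{2}|>(2\pi R)^{2}\}.
\]

Let $L_{1}=\{w>0\}$. Let $L_{2}$ be the branch of $\{\im\zeta_{2}=0\}$ on which
$\arg w$ is close to $\pi+\pi/2k$. In polar coordinates
$w=\varrho e^{i\vartheta}$ its equation is $\cos k\vartheta=\varrho^{k}\im z$,
which determines $\vartheta$ as a real analytic function of $(z,\varrho)$ up to
$\varrho=0$. Both sets are preserved by the identification. The set $L_{j}$ is
foliated by the curves $\zeta_{j}=\mathrm{const}$. With $F$, these curves foliate
$L_{1}\cup F\cup L_{2}$, a local first integral being $\zeta_{1}^{-1/k}$ on
$L_{1}$, $0$ on $F$ and $-|\zeta_{2}|^{-1/k}$ on $L_{2}$. The two halves meet
along $F$ at the angle $\pi+\pi/2k$, so ii) holds.

With $\delta=e^{-2\pi R}$, the covering maps $L_{1}$ and $L_{2}$ bijectively onto
\[
\{|X_{1}|=1,\ 0<|X_{2}|<\delta\}\quad\text{and}\quad
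\{|X_{2}|=1,\ 0<|X_{1}|<\delta\}.
\]
The leaf $F$ is approached when $X_{2}\rightarrow0$ on $L_{1}$ and when
$X_{1}\rightarrow0$ on $L_{2}$.

\smallskip Step 2. The pages.

The manifold $N$ has an open book decomposition with connected binding
\cite{Mye}. After stabilizations we may suppose that the pages have genus
$g\geq2$. The monodromy $\phi$ acts holomorphically on the Teichm\"{u}ller space
$\mathcal{T}_{g,1}$ and on its universal pointed curve. Choose a real analytic
path $c:\R\rightarrow\mathcal{T}_{g,1}$ with $c(s+1)=\phi(c(s))$. Such a path is
a section of a real analytic bundle over the circle with connected fiber, so it
exists by real analytic approximation \cite{Gra}. It extends holomorphically to
a strip, with the same equivariance.

We pull back the universal curve and divide by $\Z$. This gives a proper
holomorphic submersion $X_{1}:S_{1}\rightarrow A$ onto a thin annulus $A$ around
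the unit circle, with a holomorphic section $\Sigma$. The hypersurface
$\{|X_{1}|=1\}\setminus\Sigma$ is homeomorphic to the complement of the binding,
and its fibers correspond to the pages.

The curve $\Sigma$ is Stein and has trivial normal bundle. It has a Stein
neighborhood \cite{Siu}, so by Cartan's Theorem B it has a holomorphic defining
function $X_{2}$ near $\Sigma$. On a small torus $\{|X_{1}|=1,\ |X_{2}|=\eta\}$,
the meridian of the binding and the curve $X_{2}=\eta$ both project with degree
one to the circle $|X_{1}|=1$. After multiplying $X_{2}$ by a power of $X_{1}$
they are isotopic. After shrinking $A$, the functions $(X_{1},X_{2})$ identify a
neighborhood of $\Sigma$ with the product of $A$ and a disc.

\smallskip Step 3. Gluing.

Put $M_{1}=S_{1}\setminus\Sigma$ and
$M_{2}=\{(X_{1},X_{2}):X_{1}\in\mathbb{CP}_{1}\setminus\{0\},\ X_{2}\in A\}$. For
large $R$ the set $E_{1}=E\cap\{X_{1}\in A,\ |X_{2}|<1\}$ is an open subset of
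$M_{1}$. It retracts by deformation onto the image of $L_{1}$, so it has a unique
lift to $M_{0}$ containing $L_{1}$. We glue $M_{1}$ to $M_{0}$ along this lift.
In the same way we glue $M_{2}$ to $M_{0}$ along the lift of
$E_{2}=E\cap\{X_{2}\in A,\ |X_{1}|<1\}$ containing $L_{2}$. The sets $E_{1}$ and
$E_{2}$ are disjoint.

If a sequence of $E_{1}$ converges in $M_{0}$ to a point outside $E_{1}$, then
$X_{1}$ tends to $\partial A$ or $X_{2}$ tends to $0$. So the sequence has no
limit in $M_{1}$. The same holds for $E_{2}$ and $M_{2}$. Hence the glued space
$M$ is Hausdorff, and it is a complex surface. Let
\[
L=(M_{1}\cap\{|X_{1}|=1\})\cup F\cup(M_{2}\cap\{|X_{2}|=1\}).
\]
It is foliated by complex curves and satisfies i) and ii). The closure of the
first piece is the exterior of the binding, with boundary $F$. The closure of
the last piece is a solid torus with boundary $F$, whose meridian is the loop
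along which $X_{1}$ turns once and $X_{2}$ is constant. By Step 2 this is the
meridian of the binding. Therefore $L$ is homeomorphic to $N$.
\end{proof}

\begin{remark}
In this example the holonomy of $F$ is carried by the generator $i$ on the side
of $L_{1}$ and by the generator $1$ on the side of $L_{2}$. By Theorem
\ref{torus} this cannot happen in class $C^{1}$. The integer $k$ is the Ueda type
of $F$, so a higher type makes the corner smaller but never removes it.
\end{remark}

\end{document}
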